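\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\mz}{\mathbb Z}
\newcommand{\mr}{\mathbb R}
\newcommand{\mq}{\mathbb Q}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{mytheo}{Theorem}[section]
\newtheorem{myprop}[mytheo]{Proposition}
\newtheorem{mylemma}[mytheo]{Lemma}

\begin{document}

\title[Young's nonvanishing theorem]{A short proof of Young's nonvanishing theorem for elliptic curve L-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Young showed that $\gg X^{5/6-\varepsilon}$ elliptic curves of height $O(X)$ have nonzero central L-value, assuming the Generalized Riemann Hypothesis and some cancellation in the root number. We give a short proof under the same assumption on the root number. The remainder term is handled by Cauchy's inequality and orthogonality, and symmetric-square L-functions are not needed.
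\end{abstract}
\maketitle

\section{Introduction and statement of results}

\subsection{Statement of main results}
A basic question about a family of L-functions is how many of its members are nonzero at the central point. Young \cite{Y1} considered this question for the curves
\begin{equation*}
E_{a,b}: y^2=x^3+ax+b,
\end{equation*}
with $(a,b)$ in the set
\begin{equation*}
S=\{(a,b)\in\mz^2 : b \text{ is odd, and no prime $p$ has both } p^2\mid a \text{ and } p^3\mid b\}.
\end{equation*}
Our purpose is to give a simpler proof of his main theorem.

We need some notation to state it. Write $L(s,E_{a,b})=\sum_n\lambda_{a,b}(n)n^{-s}$, normalized so that the central point is $s=\frac12$, and let $N_{a,b}$ and $\epsilon_{a,b}$ be the conductor and the root number. Fix an even, bounded, holomorphic function $G$ on the strip $|\mathrm{Re}\,t|<4$ with $G(0)=1$, and put
\begin{equation*}
Y(u)=\frac1{2\pi i}\int_{(1)}u^{-t}G(t)\Gamma(1+t)\frac{dt}{t},
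\qquad
L_U(a,b)=\sum_{n\geq1}\frac{\lambda_{a,b}(n)}{\sqrt n}\,Y\left(\frac{2\pi n}{U}\right).
\end{equation*}
Then $Y(u)\to1$ as $u\to0$. As in \cite{Y1} we suppose that $Y^{(j)}(u)\ll_{j,M}(1+u)^{-M}$ for all $j,M\geq0$. An example is $G=1$, $Y(u)=e^{-u}$. For every $U>0$ the approximate functional equation (\cite{IK}, Theorem 5.3) reads
\begin{equation}
\label{eq:AFE}
L(\tfrac12,E_{a,b})=L_U(a,b)+\epsilon_{a,b}L_{N_{a,b}/U}(a,b).
\end{equation}

Fix a nonnegative $w\in C_0^\infty(\mr^+\times\mr^+)$, not identically zero. Set $A=X^{1/3}$, $B=X^{1/2}$ and $w_X(a,b)=w(a/A,b/B)$. The assumption on the root number is that
\begin{equation}
\label{eq:V}
\sum_{(a,b)\in S}\epsilon_{a,b}L_{N_{a,b}/U}(a,b)\,w_X(a,b)=o(AB),\qquad U=X^{\nu}.
\end{equation}
This is the condition which Young gives as the precise form of his hypothesis that the root number is regularly distributed in progressions to moduli $\ll X^{2/9+\varepsilon}$. Throughout, GRH means the Riemann hypothesis for Dirichlet L-functions and for the L-functions of elliptic curves over $\mq$.

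\begin{mytheo}[Young]
\label{thm:nonvanish}
Assume GRH, and assume that \eqref{eq:V} holds for some $0<\nu<7/9$. Then for every $\varepsilon>0$ and all large $X$,
\begin{equation*}
R_0(X):=\#\{(a,b)\in S: 1\leq a\leq X^{1/3},\ 1\leq b\leq X^{1/2},\ L(\tfrac12,E_{a,b})\neq0\}\gg X^{5/6-\varepsilon}.
\end{equation*}
\end{mytheo}

All of the difficulty lies in averaging the first term of \eqref{eq:AFE}.

\begin{mytheo}
\label{thm:LU}
Assume GRH, and let $U=X^\nu$ with $0<\nu<7/9$. As $X\to\infty$,
\begin{equation*}
\sum_{(a,b)\in S}L_U(a,b)\,w_X(a,b)\sim\mathfrak c\,\widehat w(0,0)AB,
\end{equation*}
where $\mathfrak c>0$ is the absolute constant defined in \eqref{eq:c}.
\end{mytheo}

This is Theorem 1.4 of \cite{Y1}, except that the proof given there also assumes the Riemann hypothesis for symmetric-square L-functions. We do not treat the mollified and second moment results of \cite{Y1}, which play no part in Theorem \ref{thm:nonvanish}.

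\subsection{Overview of the proof}
We first deduce Theorem \ref{thm:nonvanish} from Theorem \ref{thm:LU}, as Young does.

\begin{proof}[Proof of Theorem \ref{thm:nonvanish}]
By \eqref{eq:AFE}, \eqref{eq:V} and Theorem \ref{thm:LU},
\begin{equation*}
\sum_{(a,b)\in S}L(\tfrac12,E_{a,b})w_X(a,b)\gg X^{5/6}.
\end{equation*}
Each term is $O(X^\varepsilon)$ by the Lindel\"of bound \eqref{eq:lindelof}, so $\gg X^{5/6-\varepsilon}$ terms are nonzero. If $w$ is supported in $(0,C]^2$ with $C\geq1$, then all of these terms are counted by $R_0(C^3X)$. Now rescale $X$.
\end{proof}

Sums like the one in Theorem \ref{thm:LU} were first studied with $n$ restricted to primes, in order to bound the average rank. Brumer \cite{B} could take $\nu<5/9$, Heath-Brown \cite{HB} reached $2/3$, and Young \cite{Y2} reached $7/9$ using the Riemann hypothesis for Dirichlet L-functions. Baier and Zhao \cite{BZ} obtained $7/10$ without that hypothesis.

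Our first two steps are Young's. Consider the terms in which $n=r$ is squarefree and of size $R$. Poisson summation in $a$ and $b$, followed by reciprocity, turns their contribution into roughly
\begin{equation}
\label{eq:model}
\frac{AB}{R^{3/2}}\sum_{k\leq R/B}\ \sum_{h\leq R/A}\ \sum_{r\asymp R}\mu(r)\leg kr e\left(\frac{h^3\overline r}{k^2}\right)e\left(-\frac{h^3}{k^2r}\right).
\end{equation}
Young removes common factors, expands the first exponential in Dirichlet characters, and looks for cancellation in both $h$ and $r$. This leads to four cases, according to which of two characters are principal. They are settled by appeal to \cite{Y2}, using stationary phase, Weyl's method and a further exponential sum estimate. To pass from squarefree to general $n$, he first discards the integers with a large squarefull part by means of the symmetric-square L-function.

Three observations allow us to avoid all of this.

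First, no cancellation is needed in $h$. We apply Cauchy's inequality and enlarge the set of cubes $h^3$ to the set of all residues $j$ modulo $k^2$. By orthogonality and GRH the sum over $r$ has mean square $O(R^{1+\varepsilon})$ as $j$ varies. Principal characters are no exception, because of the factor $\mu(r)$. The terms of \eqref{eq:model} with $k\asymp R/B$ then contribute about
\begin{equation*}
\frac{AB}{R^{3/2}}\cdot\frac RB\cdot\left(\frac RA\right)^{1/2}\cdot\left(\frac{R^2}{B^2}\,R\right)^{1/2}=R^{3/2}X^{-1/3},
\end{equation*}
which is less than $AB$ exactly when $R<X^{7/9}$.

Second, the last exponential in \eqref{eq:model} can be treated as part of a test function. It oscillates faster when $k$ is small, but Plancherel's theorem shows that the smaller modulus makes up for this.

Third, the argument tolerates an arbitrary bounded weight on $(a,b)$ of period $q$, with $q/4$ odd and squarefree. The only effect is to replace $R$ by $q^2R$ in the bound. If $m$ is squarefull then $\lambda_{a,b}(m)$ has such a period with $q^2\ll m$. The bound for $n=mr$ therefore depends only on the size of $n$, and the squarefull part need not be truncated.

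The closest precedent we know for these steps is \cite{BZ}. In the problem over primes, Baier and Zhao apply mean value theorems for characters to Young's expansion, while keeping his Weyl and oscillatory integral estimates. They also treat the squares of primes by averaging over the family, as suggested in \cite{Y2}. Our computation \eqref{eq:square} is of the same kind.

There is also an algebraic approach to nonvanishing. Bhargava and Shankar \cite{BS} proved unconditionally that a positive proportion of all elliptic curves, ordered by height, have analytic rank zero. For that family their result is stronger than Theorem \ref{thm:nonvanish}. Its proof combines the average size of the $3$-Selmer group with the parity theorem of \cite{DD} and the work of Skinner and Urban \cite{SU} on the Iwasawa main conjecture. For recent work on the passage from Selmer groups to L-values, including results announced by OpenAI, see \cite{BT1} and \cite{BT2}. We use none of this theory.

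\subsection{Organization of the paper}
Section \ref{section:review} lists the standard facts that we quote. Section \ref{section:proof} contains the proof of Theorem \ref{thm:LU}. No result from \cite{Y1} or \cite{Y2} is assumed.

We write $e(x)=e^{2\pi ix}$ and $\widehat w(x,y)=\iint w(u,v)e(-ux-vy)\,du\,dv$. The number of divisors of $n$ is $\tau(n)$, the number of distinct prime divisors is $\omega(n)$, and their product is $n^*$. A bar over an integer denotes its inverse to the relevant modulus. Implied constants may depend on $\varepsilon$, $\nu$, $w$ and $G$.

\section{Review of elliptic curves}
\label{section:review}
It is convenient to define $\lambda_{a,b}(n)$, and with it $L_U(a,b)$, for every $(a,b)\in\mz^2$. For an odd prime $p$ let
\begin{equation*}
\lambda_{a,b}(p)=-\frac1{\sqrt p}\sum_{x\bmod p}\leg{x^3+ax+b}{p},
\end{equation*}
and let $\psi_{a,b}(p)$ be $0$ or $1$ according as $p$ does or does not divide $\Delta=-16(4a^3+27b^2)$. Set
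\begin{equation}
\label{eq:euler}
\sum_{n\geq1}\frac{\lambda_{a,b}(n)}{n^s}=\prod_{p>2}\left(1-\frac{\lambda_{a,b}(p)}{p^s}+\frac{\psi_{a,b}(p)}{p^{2s}}\right)^{-1}.
\end{equation}
For $(a,b)\in S$ the equation of $E_{a,b}$ is globally minimal, with additive reduction at $2$. This can be read off from $c_4=-48a$, $c_6=-864b$ and $2^4\,\|\,\Delta$ (see \cite{Si}, Chapter VII). In that case \eqref{eq:euler} is therefore $L(s,E_{a,b})$.

Hasse's theorem gives $|\lambda_{a,b}(p)|\leq2$ for $p\nmid\Delta$. If $p\mid\Delta$ then the cubic has a repeated root modulo $p$, and $|\lambda_{a,b}(p)|\leq p^{-1/2}$. So each factor in \eqref{eq:euler} has the form $(1-z_1p^{-s})^{-1}(1-z_2p^{-s})^{-1}$ with $|z_1|,|z_2|\leq1$, and is positive at $s=\frac12$. In particular $|\lambda_{a,b}(n)|\leq\tau(n)$. By construction $\lambda_{a,b}(n)$ depends only on $a$ and $b$ modulo $n^*$. We also have
\begin{equation}
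\label{eq:twist}
\lambda_{g^2a,g^3b}(n)=\leg gn\lambda_{a,b}(n)\qquad(n\text{ odd}).
\end{equation}
At a prime $p\nmid g$ this follows from the substitution $x\mapsto gx$. At a prime $p\mid g$ it holds because $\lambda_{0,0}(p)=\psi_{0,0}(p)=0$.

Elliptic curves over $\mq$ are modular \cite{BCDT}. We use GRH only through the following two standard consequences (\cite{IK}, Theorem 5.19 and Corollary 5.20). If $E$ has conductor $N$, then
\begin{equation}
\label{eq:lindelof}
L(s,E)\ll(N|s|)^\varepsilon\qquad(\mathrm{Re}\,s\geq\tfrac12).
\end{equation}
If $\chi$ is any Dirichlet character modulo $\ell$, possibly imprimitive or principal, then $1/L(s,\chi)$ is holomorphic for $\mathrm{Re}\,s>\frac12$, and
\begin{equation}
\label{eq:inverse}
1/L(s,\chi)\ll(\ell|s|)^\varepsilon\qquad(\mathrm{Re}\,s\geq\tfrac12+\varepsilon).
\end{equation}

For any $a,b\geq1$ the product \eqref{eq:euler} differs from $L(s,E_{a,b})$ only at primes dividing $\Delta$. At each of these the ratio of the local factors is holomorphic and $O(1)$ for $\mathrm{Re}\,s\geq\frac12$. Hence \eqref{eq:euler} continues to this half-plane and is $\ll|\Delta s|^\varepsilon$ there. Inserting the integral for $Y$ into $L_U$ and moving to the line $\mathrm{Re}\,t=\varepsilon$, we get
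\begin{equation}
\label{eq:pointwise}
L_U(a,b)\ll X^\varepsilon\qquad(1\leq a\ll A,\quad 1\leq b\ll B,\quad U\leq X).
\end{equation}

\section{The proof of Theorem \ref{thm:LU}}
\label{section:proof}

\subsection{Preliminary reductions}
Write $\nu=7/9-30\eta$, so that $0<\eta<1/36$. For $g\geq1$ put $X_g=X/g^6$, $A_g=A/g^2$ and $B_g=B/g^3$. By M\"obius inversion,
\begin{equation*}
\sum_{(a,b)\in S}L_U(a,b)w_X(a,b)=\sum_{g\text{ odd}}\mu(g)\sum_a\sum_{b\text{ odd}}L_U(g^2a,g^3b)\,w_{X_g}(a,b).
\end{equation*}
The inner double sum has $O(AB/g^5)$ nonzero terms, so by \eqref{eq:pointwise} the values $g>X^\eta$ contribute $o(AB)$.

Every odd $n$ is uniquely a product $mr$ with $m$ squarefull, $r$ squarefree and $(m,r)=1$. From now on $g$ runs over odd positive integers and $m$ over odd squarefull integers, including $1$. By \eqref{eq:twist}, what remains is
\begin{equation}
\label{eq:start}
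\sum_{g\leq X^\eta}\mu(g)\sum_m\sum_{(r,2m)=1}\frac{\mu^2(r)}{\sqrt{mr}}\leg g{mr}Y\left(\frac{2\pi mr}U\right)\sum_a\sum_{b\text{ odd}}\lambda_{a,b}(m)\lambda_{a,b}(r)w_{X_g}(a,b).
\end{equation}
Let $\mathcal M$ be the part of \eqref{eq:start} with $r=1$, and $\mathcal R$ the part with $r>1$. We shall show that $\mathcal R=o(AB)$ and $\mathcal M\sim\mathfrak c\,\widehat w(0,0)AB$. Because $Y$ decays rapidly, the absolute values of the terms with $mr>UX^\eta$ add up to $O(1)$, so any of these terms may be dropped.

\subsection{Summing over $a$ and $b$}
For a function $F$ on $(\mz/q\mz)^2$ put
\begin{equation*}
\widehat F(u,v)=\frac1{q^2}\sum_{\alpha,\beta\bmod q}F(\alpha,\beta)\,e\left(\frac{\alpha u+\beta v}q\right).
\end{equation*}
Apart from the presence of $F$, the following computation is the one in \cite{Y1}, Section 4.3.

\begin{mylemma}
\label{lem:poisson}
Let $r$ be odd, squarefree and coprime to $q$. Let $\iota_r$ be $1$ or $i$ according as $r\equiv1$ or $3\pmod4$. Then
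\begin{multline*}
\sum_{a,b}F(a,b)\lambda_{a,b}(r)w_X(a,b)\\
=AB\,\frac{\mu(r)\iota_r}{r}\sum_{h\in\mz}\sum_{\substack{k\in\mz\\(k,r)=1}}\leg{qk}r\widehat F(h\overline r,k\overline r)\,e\left(-\frac{h^3\overline{qk^2}}r\right)\widehat w\left(\frac{hA}{qr},\frac{kB}{qr}\right).
\end{multline*}
\end{mylemma}

\begin{proof}
Apply Poisson summation modulo $qr$ in both variables. By the Chinese Remainder Theorem, the coefficient of $AB\,\widehat w(hA/qr,kB/qr)$ is $\widehat F(h\overline r,k\overline r)$ times
\begin{equation*}
\frac1{r^2}\sum_{\alpha,\beta\bmod r}\lambda_{\alpha,\beta}(r)\,e\left(\frac{\overline q(\alpha h+\beta k)}r\right).
\end{equation*}
Insert $\lambda_{\alpha,\beta}(r)=\mu(r)r^{-1/2}\sum_{x\bmod r}\leg{x^3+\alpha x+\beta}r$ and replace $\beta$ by $\beta-x^3-\alpha x$. The last display becomes
\begin{equation*}
\frac{\mu(r)}{r^{5/2}}\sum_{\beta\bmod r}\leg\beta r e\left(\frac{\overline qk\beta}r\right)\sum_{x\bmod r}e\left(-\frac{\overline qkx^3}r\right)\sum_{\alpha\bmod r}e\left(\frac{\overline q\alpha(h-kx)}r\right).
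\end{equation*}
The sum over $\beta$ is a Gauss sum, equal to $\iota_r\sqrt r\leg{qk}r$, so we may assume $(k,r)=1$. The sum over $\alpha$ is then $r$ if $x\equiv h\overline k\pmod r$, and zero otherwise.
\end{proof}

\subsection{Two mean value estimates}
The first estimate supplies all the cancellation that we need after Poisson summation.

\begin{mylemma}
\label{lem:meansquare}
Let $q\mid c$, let $\xi$ be a Dirichlet character modulo $\ell$, and let $R,T\geq1$. For $\rho\in(\mz/q\mz)^\times$ and $j\in\mz/c\mz$ set
\begin{equation*}
M(\rho,j)=\sup_f\Bigg|\sum_{\substack{r\equiv\rho\bmod q\\(r,c)=1}}\mu(r)\xi(r)\,e\left(\frac{j\overline r}c\right)f(r)\Bigg|,
\end{equation*}
where $f$ runs over smooth functions supported in $[R,4R]$ with $|f(x)|\leq1$ and $|xf'(x)|\leq T$. On GRH,
\begin{equation*}
\sum_\rho\sum_{j\bmod c}M(\rho,j)^2\ll cTR\,(c\ell TR)^\varepsilon.
\end{equation*}
\end{mylemma}

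\begin{proof}
For $x\in(\mz/c\mz)^\times$ let
\begin{equation*}
D_x(s)=\sum_{r\equiv x\bmod c}\frac{\mu(r)\xi(r)}{r^s}=\frac1{\varphi(c)}\sum_{\chi\bmod c}\frac{\overline\chi(x)}{L(s,\chi\xi)},
\end{equation*}
continued to $\mathrm{Re}\,s>\frac12$ by the second expression. Let $D_{\rho,j}(s)$ be the sum of $e(j\overline x/c)D_x(s)$ over those $x$ with $x\equiv\rho\pmod q$. Put $\sigma=\frac12+\varepsilon$ and $s=\sigma+it$. Orthogonality of additive characters, then of multiplicative characters, and finally \eqref{eq:inverse} give
\begin{equation}
\label{eq:orth}
\sum_\rho\sum_j|D_{\rho,j}(s)|^2=c\sum_x|D_x(s)|^2=\frac c{\varphi(c)}\sum_{\chi\bmod c}\frac1{|L(s,\chi\xi)|^2}\ll c\,(c\ell|s|)^{2\varepsilon}.
\end{equation}

By Mellin inversion and a shift of the contour, the sum in the definition of $M(\rho,j)$ equals $\frac1{2\pi}\int\widetilde f(s)D_{\rho,j}(s)\,dt$, where $\widetilde f$ is the Mellin transform of $f$. The transform of $xf'(x)$ is $-s\widetilde f(s)$, so Plancherel's theorem gives
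\begin{equation*}
\int_{-\infty}^\infty|\widetilde f(s)|^2\left(1+\frac{t^2}{T^2}\right)dt\ll\int_R^{4R}\left(|f(x)|^2+\frac{|xf'(x)|^2}{T^2}\right)x^{2\sigma}\frac{dx}x\ll R^{2\sigma}.
\end{equation*}
Hence, by Cauchy's inequality,
\begin{equation*}
M(\rho,j)^2\ll R^{2\sigma}\int_{-\infty}^\infty\frac{|D_{\rho,j}(s)|^2}{1+t^2/T^2}\,dt.
\end{equation*}
Summing over $\rho$ and $j$ with \eqref{eq:orth} proves the lemma, with $2\varepsilon$ in place of $\varepsilon$.
\end{proof}

The second estimate says that cubes seldom coincide. Let $J(c,H)$ be the number of pairs of integers $|h_1|,|h_2|\leq H$ with $h_1^3\equiv h_2^3\pmod c$.

\begin{mylemma}
\label{lem:cubes}
If $c$ is cubefree and $H\geq1$, then $J(c,H)\ll c^\varepsilon(H+H^2/c)$.
\end{mylemma}

\begin{proof}
Fix $h_1$, put $d=(h_1,c^*)$, and let $c_d$ be the largest divisor of $c$ coprime to $d$. Since $c$ is cubefree, $d^2c_d\geq c$. The congruence forces $d\mid h_2$. As $h_1$ is a unit modulo $c_d$, it also confines $h_2$ to at most $3^{\omega(c)}$ classes modulo $c_d$. Thus
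\begin{equation*}
J(c,H)\leq3^{\omega(c)}\sum_{d\mid c^*}\left(\frac{2H}d+1\right)\left(\frac{2H}{dc_d}+1\right)\ll c^\varepsilon\left(H+\frac{H^2}c\right).\qedhere
\end{equation*}
\end{proof}

\subsection{Estimating the remainder term}

\begin{myprop}
\label{prop:remainder}
Let $q=4q_0$ with $q_0$ odd and squarefree, and let $R\geq1$ satisfy $q^2R\leq X$. Let $F$ be a function on $(\mz/q\mz)^2$ with $|F|\leq1$, let $\xi$ be a Dirichlet character of modulus at most $X$, and let $W$ be a smooth function supported in $[R,4R]$ with $W(x)\ll1$ and $xW'(x)\ll1$. On GRH,
\begin{equation*}
\Sigma:=\sum_{(r,q)=1}\frac{\mu^2(r)\xi(r)W(r)}{\sqrt r}\sum_{a,b}F(a,b)\lambda_{a,b}(r)w_X(a,b)\ll X^\varepsilon\left(\frac{(q^2R)^{3/2}}{X^{1/3}}+q^2R\right).
\end{equation*}
\end{myprop}

\begin{proof}
Apply Lemma \ref{lem:poisson}. Since $W(1)=0$ we have $r>1$, and hence $k\neq0$. Set
\begin{equation*}
H=X^\varepsilon qR/A,\qquad K=X^\varepsilon qR/B.
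\end{equation*}
The terms with $|h|>H$ or $|k|>K$ contribute $O(1)$, by the rapid decay of $\widehat w$. We may therefore assume $K\geq1$, and so $H\geq1$.

Fix $k$ with $1\leq|k|\leq K$ and write $c=qk^2$. Let $\xi_k$ be the Dirichlet character, of modulus $X^{O(1)}$, given on odd $r$ by $\xi_k(r)=\xi(r)\leg{qk}r$. The reciprocity law $\overline c/r+\overline r/c\equiv1/cr\pmod1$ shows that the contribution of this $k$ to $\Sigma$ is $ABR^{-3/2}\sum_{|h|\leq H}Z(h,k)$, where
\begin{gather*}
Z(h,k)=\sum_{(r,c)=1}\iota_r\widehat F(h\overline r,k\overline r)\,\mu(r)\xi_k(r)\,e\left(\frac{h^3\overline r}c\right)f_{h,k}(r),\\
f_{h,k}(x)=\left(\frac Rx\right)^{3/2}W(x)\,e\left(-\frac{h^3}{cx}\right)\widehat w\left(\frac{hA}{qx},\frac{kB}{qx}\right).
\end{gather*}
Put $T=H^3/(cR)$. Since $A^3=B^2$, we have $T=X^\varepsilon K^2/k^2\geq1$. Note that $cT=X^\varepsilon qK^2$ does not depend on $k$. As $\widehat w$ is a Schwartz function, $f_{h,k}(x)\ll1$ and $xf_{h,k}'(x)\ll T$.

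Let $M(\rho,j)$ be as in Lemma \ref{lem:meansquare}, for the character $\xi_k$, and put $M(j)=(\sum_\rho M(\rho,j)^2)^{1/2}$. The factor $\iota_r\widehat F(h\overline r,k\overline r)$ depends only on the class $\rho$ of $r$ modulo $q$. As $\rho$ varies, $k\overline\rho$ takes each value modulo $q$ at most $(k,q)$ times, and $\sum_{u,v}|\widehat F(u,v)|^2\leq1$ by Parseval's identity. Cauchy's inequality therefore gives
\begin{equation*}
Z(h,k)\ll\sum_\rho|\widehat F(h\overline\rho,k\overline\rho)|\,M(\rho,h^3)\ll(k,q_0)^{1/2}M(h^3).
\end{equation*}
Now group the integers $h$ according to the class $j$ of $h^3$ modulo $c$. By Cauchy's inequality and Lemma \ref{lem:meansquare},
\begin{equation*}
\sum_{|h|\leq H}M(h^3)\leq J(c,H)^{1/2}\Big(\sum_{j\bmod c}M(j)^2\Big)^{1/2}\ll X^{O(\varepsilon)}J(c,H)^{1/2}(qK^2R)^{1/2}.
\end{equation*}
The number $c'=q_0(k^*)^2/(k,q_0)$ is a cubefree divisor of $c$, and $J(c,H)\leq J(c',H)$. Applying Lemma \ref{lem:cubes} to $c'$ and summing over $k$, we find
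\begin{equation*}
\Sigma\ll1+X^{O(\varepsilon)}\frac{ABK}{R}\sum_{1\leq k\leq K}(k,q_0)\left((qH)^{1/2}+\frac H{k^*}\right).
\end{equation*}
Here $\sum_{k\leq K}(k,q_0)\leq\tau(q_0)K$, and
\begin{equation*}
\sum_{k\leq K}\frac{(k,q_0)}{k^*}\leq\sum_{k\geq1}\frac{(k,q_0)}{k^*}\left(\frac Kk\right)^\varepsilon=K^\varepsilon\prod_p\left(1+\frac{(p,q_0)}{p(p^\varepsilon-1)}\right)\ll X^{O(\varepsilon)}.
\end{equation*}
Therefore
\begin{equation*}
\Sigma\ll1+X^{O(\varepsilon)}\frac{ABK}R\left(K(qH)^{1/2}+H\right)\ll X^{O(\varepsilon)}\left(\frac{q^3R^{3/2}A^{1/2}}B+q^2R\right).
\end{equation*}
Since $A^{1/2}/B=X^{-1/3}$ and $\varepsilon$ is arbitrary, this is the required bound.
\end{proof}

We can now bound $\mathcal R$. Choose a smooth $W_0\geq0$, supported in $[1,4]$, such that $\sum_RW_0(x/R)=1$ for $x\geq2$, where $R$ runs over $1,2,4,\dots$. This sum vanishes at $x=1$, so inserting it into \eqref{eq:start} with $x=r$ gives exactly $\mathcal R$. We may restrict to $mR\leq UX^\eta$.

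For each $g$, $m$ and $R$ we use Proposition \ref{prop:remainder} with $X_g$ in place of $X$, and with
\begin{equation*}
q=4m^*,\quad F(a,b)=\mathbf 1_{b\text{ odd}}\frac{\lambda_{a,b}(m)}{\tau(m)},\quad\xi(r)=\leg gr,\quad W(x)=W_0\left(\frac xR\right)Y\left(\frac{2\pi mx}U\right),
\end{equation*}
where $\xi$ is regarded as a character modulo $4g$. Because $m$ is squarefull,
\begin{equation*}
q^2R\leq16mR\leq16UX^\eta.
\end{equation*}
As $X_g\geq X^{5/6}$, the hypotheses hold for large $X$. There are $O(\log X)$ values of $R$. Every squarefull number has the form $u^2v^3$, so $\sum_{m\leq X}\tau(m)m^{-1/2}\ll X^\varepsilon$. We conclude that
\begin{equation*}
\mathcal R\ll X^\varepsilon\sum_{g\leq X^\eta}\left(\frac{g^2(UX^\eta)^{3/2}}{X^{1/3}}+UX^\eta\right)\ll X^{5/6-40\eta}+X^{7/9}=o(AB).
\end{equation*}

\subsection{Evaluating the main term}
For odd $n$ define the averages
\begin{equation*}
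\Lambda_a(n)=\frac1{n^*}\sum_{\beta\bmod n^*}\lambda_{a,\beta}(n),\qquad\Lambda(n)=\frac1{n^*}\sum_{\alpha\bmod n^*}\Lambda_\alpha(n).
\end{equation*}
Both are multiplicative in $n$ and at most $\tau(n)$ in absolute value.

In $\mathcal M$ we may assume $m\leq UX^\eta$. As a function of $b$, the coefficient $\mathbf 1_{b\text{ odd}}\lambda_{a,b}(m)$ has mean $\frac12\Lambda_a(m)$ and period $2m^*\leq2X^{7/18}$. On the other hand $B_g\geq X^{5/12}$, and $5/12>7/18$. So when we apply Poisson summation in $b$ alone, the nonzero frequencies contribute $O(X^{-10})$. With $w_1(x)=\int w(x,y)\,dy$, we obtain
\begin{equation}
\label{eq:M}
\frac{\mathcal M}{AB}=\frac12\sum_{g\leq X^\eta}\ \sum_{m\leq UX^\eta}\frac{\mu(g)}{g^5\sqrt m}\leg gm Y\left(\frac{2\pi m}U\right)\cdot\frac1{A_g}\sum_a\Lambda_a(m)\,w_1\left(\frac a{A_g}\right)+o(1).
\end{equation}
For fixed $g$ and $m$, the factor $Y(2\pi m/U)$ tends to $1$, and the average over $a$ tends to $\widehat w(0,0)\Lambda(m)$. To justify passing to the limit term by term, we show that
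\begin{equation}
\label{eq:square}
\Lambda_a(p^2)\ll(a,p)/p.
\end{equation}

This is trivial if $p\mid6a$, so suppose $p\nmid6a$. The sum $\sum_{\beta\bmod p}\leg{(\beta+u)(\beta+v)}p$ equals $p-1$ if $u\equiv v\pmod p$, and $-1$ otherwise. Hence
\begin{equation*}
\sum_{\beta\bmod p}\lambda_{a,\beta}(p)^2=\#\{(x,y)\bmod p:x^3+ax\equiv y^3+ay\}-p.
\end{equation*}
The set on the right is the union of the line $x\equiv y$ and the conic $x^2+xy+y^2\equiv-a$. The conic has $p\pm1$ points, at most two of which lie on the line. So the displayed sum is $p+O(1)$, and the same is true of $\sum_\beta\psi_{a,\beta}(p)$. Since $\lambda_{a,\beta}(p^2)=\lambda_{a,\beta}(p)^2-\psi_{a,\beta}(p)$, this proves \eqref{eq:square}.

Let $l=l(m)$ be the product of the primes $p$ with $p^2\,\|\,m$. By \eqref{eq:square} and multiplicativity, $\Lambda_a(m)\ll m^\varepsilon(a,l)/l$. Also $\sum_{1\leq a\leq x}(a,l)\leq\tau(l)x$ for every $x>0$. Thus the $(g,m)$ term of \eqref{eq:M} is $\ll g^{-5}m^{-2/5}/l(m)$, uniformly in $X$. This majorant is summable, because
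\begin{equation*}
\sum_m\frac1{m^{2/5}l(m)}=\prod_{p>2}\left(1+p^{-9/5}+O(p^{-6/5})\right)<\infty.
\end{equation*}
So dominated convergence applies to \eqref{eq:M}, and the limiting series converges absolutely.

Twisting by a quadratic nonresidue modulo $p$, as in \eqref{eq:twist}, shows that $\Lambda(p^j)=0$ for odd $j$. Only square values of $m$ therefore survive in the limit, and for these $\leg gm$ is the indicator of $(g,m)=1$. It follows that $\mathcal M/(AB)\to\mathfrak c\,\widehat w(0,0)$, where
\begin{equation}
\label{eq:c}
\mathfrak c=\frac12\mathop{\sum_g\sum_m}_{(g,m)=1}\frac{\mu(g)\Lambda(m)}{g^5\sqrt m}=\frac12\prod_{p>2}\Bigg(\sum_{j\geq0}\frac{\Lambda(p^j)}{p^{j/2}}-\frac1{p^5}\Bigg).
\end{equation}

Finally we check that $\mathfrak c>0$. The sum over $j$ is the average, over the $p^2$ classes $(\alpha,\beta)$ modulo $p$, of the local factor in \eqref{eq:euler} at $s=\frac12$. All these local factors are positive, and the one for $(0,0)$ equals $1$. Hence each factor of the absolutely convergent product \eqref{eq:c} exceeds $p^{-2}-p^{-5}>0$. This completes the proof of Theorem \ref{thm:LU}. \qed

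\begin{thebibliography}{BCDT}

\bibitem[BZ]{BZ} S. Baier and L. Zhao, \emph{On the low-lying zeros of Hasse--Weil L-functions for elliptic curves}, Adv. Math. \textbf{219} (2008), 952--985; arXiv:0708.2987.

\bibitem[BS]{BS} M. Bhargava and A. Shankar, \emph{Ternary cubic forms having bounded invariants, and the existence of a positive proportion of elliptic curves having rank $0$}, Ann. of Math. (2) \textbf{181} (2015), 587--621; arXiv:1007.0052.

\bibitem[BCDT]{BCDT} C. Breuil, B. Conrad, F. Diamond and R. Taylor, \emph{On the modularity of elliptic curves over $\mq$: wild $3$-adic exercises}, J. Amer. Math. Soc. \textbf{14} (2001), 843--939.

\bibitem[B]{B} A. Brumer, \emph{The average rank of elliptic curves. I}, Invent. Math. \textbf{109} (1992), 445--472.

\bibitem[BT1]{BT1} A. Burungale and Y. Tian, \emph{A rank-zero $2$-converse to the Gross--Zagier and Kolyvagin theorem}, preprint (2026), arXiv:2611.11566.

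\bibitem[BT2]{BT2} A. Burungale and Y. Tian, \emph{Notes on the $p$-converse to the Gross--Zagier and Kolyvagin theorem for odd $p$, as announced by OpenAI}, preprint (2026), arXiv:2612.09147.

\bibitem[DD]{DD} T. Dokchitser and V. Dokchitser, \emph{On the Birch--Swinnerton-Dyer quotients modulo squares}, Ann. of Math. (2) \textbf{172} (2010), 567--596.

\bibitem[H-B]{HB} D. R. Heath-Brown, \emph{The average analytic rank of elliptic curves}, Duke Math. J. \textbf{122} (2004), 591--623.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem[Si]{Si} J. H. Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed., Grad. Texts in Math. 106, Springer, 2009.

\bibitem[SU]{SU} C. Skinner and E. Urban, \emph{The Iwasawa main conjectures for $\mathrm{GL}_2$}, Invent. Math. \textbf{195} (2014), 1--277.

\bibitem[Y1]{Y1} M. P. Young, \emph{On the nonvanishing of elliptic curve L-functions at the central point}, Proc. London Math. Soc. (3) \textbf{93} (2006), 1--42. Numbering follows arXiv:math/0412464.

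\bibitem[Y2]{Y2} M. P. Young, \emph{Low-lying zeros of families of elliptic curves}, J. Amer. Math. Soc. \textbf{19} (2006), 205--250; arXiv:math/0406330.

\end{thebibliography}

\end{document}
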